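\documentclass[12pt,oneside]{amsart}

\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\NP{{\mathbf{NP}}}
\def\DP{{\mathbf{DP}}}
\def\BS{{\mathbf{BS}}}
\def\MZ{{\mathbb{Z}}}
\def\MQ{{\mathbb{Q}}}
\def\CC{{\mathcal{C}}}
\def\CS{{\mathcal{S}}}
\DeclareMathOperator{\TPART}{3PART}

\title[Quadratic equations in $\BS(1,n)$]{A short proof of NP-completeness for
quadratic equations in metabelian Baumslag-Solitar groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mandel and Ushakov proved that solvability of quadratic equations over
$\BS(1,n)$ is $\NP$-complete when $|n|\ge2$, and decidable in polynomial time
when $n=\pm1$. We give a short, elementary proof. A single congruence decides
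solvability for every genus and every $n$, and a single observation about
vanishing sums of powers of $n$ gives both the upper and the lower bound.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Diophantine problem} for a group $G$ asks for an algorithm that
recognizes the equations solvable in $G$. Makanin \cite{Mak} found such an
algorithm for free groups. Sharper results are available for \emph{quadratic}
equations, in which every variable has exactly two occurrences, because the
cut-and-paste moves that classify surfaces also simplify these equations
\cite{CE,GK}. Their solvability is $\NP$-complete in nonabelian free groups
\cite{KLMT} and in the lamplighter group \cite{UW}, but it can be undecidable in
a finitely generated abelian-by-cyclic group \cite{Dong}.

\subsection{Baumslag-Solitar groups}
For nonzero integers $m,n$, let
$\BS(m,n)=\langle a,t\mid t^{-1}a^mt=a^n\rangle$, as in \cite{BS}. The groups
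$\BS(1,n)$ are metabelian. Kharlampovich, L\'opez and Myasnikov \cite{KLM}
showed that quadratic equations over them are decidable, and Mandel and Ushakov
\cite{MU1} determined the complexity.

The proof in \cite{MU1} treats four families of equations separately, and has a
further case analysis for $n=-1$. It also relies on two results of a companion
paper \cite{MU2}. One bounds the solutions of exponential equations. The other,
deduced from Lenstra's gap theorem \cite{Len}, says that a sum of $s$ widely
spaced powers has no second expression as a sum of $s$ powers.

\subsection{Main results and outline}
We reprove the main theorem of \cite{MU1}. Throughout, $n$ is a fixed nonzero
integer.

\begin{theorem}[Mandel--Ushakov]\label{th:main}
Deciding whether a quadratic equation has a solution in $\BS(1,n)$ is
$\NP$-complete if $|n|\ge2$, and can be done in polynomial time if $n=\pm1$.
\end{theorem}

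The only outside result we use is the $\NP$-completeness of the $3$-partition
problem. Two things make the proof short. First, all quadratic equations, for
all $n$, reduce in the same way to one congruence
$$q_1n^{x_1}+\cdots+q_kn^{x_k}\equiv0\pmod K$$
(Proposition \ref{pr:criterion}). We never need to evaluate $K$ in closed form
or to construct a solution in the group. Second, $\NP$-hardness needs no
uniqueness theorem. It is enough to know that each power on one side of an
equation has some power \emph{near} it on the other side, since counting does
the rest. This follows from the two-line Lemma \ref{le:gap}, which also gives
membership in $\NP$.

Several ingredients are borrowed. Lemma \ref{le:split} is the classical
reduction to standard form \cite{CE,GK}. Proposition \ref{pr:criterion} merges
the separate criteria of \cite{KLM} and \cite{MU1}. Lemma \ref{le:gap} is an
elementary case of the gap principle for sparse polynomials \cite{CKS,Len}.
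The encoding of $3$-partition by blocks of spaced powers comes from
\cite{MU1,MU2}, and our counting step is the one that Ushakov and Weiers
\cite{UW} use in the lamplighter group, where there are no carries to control.

Section \ref{se:prelim} contains the criterion and the lemma. Theorem
\ref{th:main} is the union of Proposition \ref{pr:poly}, Corollary
\ref{co:hard} and Proposition \ref{pr:np}, proved in Sections \ref{se:poly},
\ref{se:lower} and \ref{se:upper}. Section \ref{se:further} is not needed for
the theorem; it shows that the same argument recovers the other hardness results
of \cite{MU1}. The separate cubic bound of \cite{MU1} on the length of a
solution is neither used nor reproved here.

\section{Preliminaries}\label{se:prelim}

\subsection{Quadratic equations over groups}
Let $G$ be a group with a fixed finite generating set. An equation $W=1$ is
given by a word $W$ in generators, variables and their inverses, and its size is
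the length $|W|$. It is quadratic if each of its variables occurs twice,
counting occurrences of the inverse. We write $\DP(G)$ for the problem of
deciding whether a quadratic equation has a solution in $G$. A word without
variables is a \emph{constant}.

Let $\CC$ be the set of commutators $[x,y]=xyx^{-1}y^{-1}$ in $G$, let $\CS$ be
the set of squares, and let $c^G$ be the conjugacy class of $c$. These sets are
invariant under conjugation, so a product of them does not depend on the order
of the factors.

\begin{lemma}\label{le:split}
From a quadratic word $W$ one can compute, in polynomial time, integers
$e,g\ge0$ and constants $c_1,\dots,c_k$ of total length at most $|W|$, such that
$W=1$ has a solution if and only if
\begin{equation}\label{eq:product}
1\in\CC^e\,\CS^g\,c_1^G\cdots c_k^G.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $W$ is not a constant. If no variable occurs twice with the same
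sign, consider a variable whose occurrences are closest together. Either they
enclose a constant $c$, or they enclose exactly one occurrence of some other
variable. Thus, after inverting variables if necessary, $W$ is the left side of
one of the identities
\begin{align*}
AxBxC&=(AxBA^{-1})^2\cdot AB^{-1}C,\\
Axcx^{-1}C&=(Ax)c(Ax)^{-1}\cdot AC,\\
AxByCx^{-1}Dy^{-1}E&=[AxU^{-1},\,UByCU^{-1}]\cdot UBE,\qquad U=ADC.
\end{align*}
In each line the last factor $W'$ is a shorter quadratic word without the
displayed variables. When the other variables are fixed arbitrarily, the first
factor runs over all of $\CS$, $c^G$ or $\CC$, respectively. So the set of
values of $W$ is that set times the set of values of $W'$.

Repeat with $W'$ until a constant $c_k$ remains. No letter is ever duplicated
among the constants, and the set of values of $W$ is $Nc_k$, where
$N=\CC^e\CS^gc_1^G\cdots c_{k-1}^G$. As $N$ is invariant under conjugation,
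$1\in Nc_k$ if and only if $1\in Nc_k^G$.
\end{proof}

\subsection{A solvability criterion for $\BS(1,n)$}
Put $R=\MZ[\frac1n]$. As usual, we identify $G=\BS(1,n)$ with $R\rtimes\MZ$:
$$(q,h)(q',h')=(q+n^hq',\,h+h'),\qquad a=(1,0),\quad t=(0,-1).$$
Multiplying out gives
\begin{equation}\label{eq:formulas}
\begin{aligned}
(u,x)(q,h)(u,x)^{-1}&=\bigl(qn^x-(n^h-1)u,\ h\bigr),\\
(u,r)^2&=\bigl((n^r+1)u,\ 2r\bigr),\\
[(u,x),(v,y)]&=\bigl((n^x-1)v-(n^y-1)u,\ 0\bigr).
\end{aligned}
\end{equation}

A word of length $\ell$ in $a,t$ represents a pair $(q,h)$ in which
$|h|\le\ell$ and $q$ is a sum of at most $\ell$ terms $\pm n^i$ with
$|i|\le\ell$. This pair is conjugate to $(n^\ell q,h)$, whose entries are
integers. Hence in \eqref{eq:product} we may take $c_j=(q_j,h_j)$, with
integers $q_j,h_j$ that are computable in polynomial time and satisfy
\begin{equation}\label{eq:size}
\sum_j|q_j|\le|W|\cdot|n|^{2|W|},\qquad\sum_j|h_j|\le|W|.
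\end{equation}
Put $H=h_1+\cdots+h_k$. By convention $\gcd(0,\dots,0)=0$, and congruence
modulo $0$ is equality.

\begin{proposition}\label{pr:criterion}
Condition \eqref{eq:product} is equivalent to the conjunction of the following.
\begin{enumerate}[\rm(i)]
\item $H=0$ if $g=0$, and $H$ is even if $g\ge1$.
\item There are integers $x_1,\dots,x_k\ge0$ such that
\begin{equation}\label{eq:congruence}
q_1n^{x_1}+\cdots+q_kn^{x_k}\equiv0\pmod K,
\end{equation}
where $K\ge0$ is the greatest common divisor of the numbers
$$n^{|h_j|}-1\ \ (\text{all }j),\qquad n-1\ \ (\text{if }e\ge1),\qquad
n^{|H|/2}+1\ \ (\text{if }g\ge1),\qquad2\ \ (\text{if }g\ge2).$$
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:formulas},
$$c_j^G=\bigl(q_jn^{\MZ}+(n^{h_j}-1)R\bigr)\times\{h_j\},\qquad
\CC=(n-1)R\times\{0\},$$
and $\CS$ is the union of the sets $(n^r+1)R\times\{2r\}$ over $r\in\MZ$. Each
of these sets has the form $Q\times\{h\}$ with $nQ=Q$, and such sets multiply by
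adding both coordinates. So \eqref{eq:product} holds if and only if there are
integers $r_1,\dots,r_g$ and $x_1,\dots,x_k$ with
$$H+2(r_1+\cdots+r_g)=0\qquad\text{and}\qquad\sum_jq_jn^{x_j}\in J,$$
where $J$ is the ideal of $R$ generated by all $n^{h_j}-1$, all $n^{r_i}+1$,
and $n-1$ if $e\ge1$.

The first equation is solvable exactly when (i) holds; assume that it does. Note
that $n^{-h}\pm1$ and $n^h\pm1$ generate the same ideal. If $g\le1$, this gives
$J=KR$. If $g\ge2$, then $J\subseteq KR$, because every $n^r+1$ lies in $2R$
(for even $n$ we have $2R=R$), and the choice $(r_1,\dots,r_g)=(-H/2,0,\dots,0)$
gives $J=KR$. So what remains is the condition $\sum_jq_jn^{x_j}\in KR$.
Multiplication by a large power of $n$ turns it into (ii).
\end{proof}

By \eqref{eq:size}, we can test (i) and compute $K$ in polynomial time. Solving
$\DP(\BS(1,n))$ therefore comes down to solving \eqref{eq:congruence}.

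\subsection{Vanishing sums of powers}
A vanishing sum splits at every long gap between its exponents.

\begin{lemma}\label{le:gap}
Let $|n|\ge2$, and let $q_i,x_i,p$ and $d\ge1$ be integers with
$\sum_iq_in^{x_i}=0$ and $\sum_i|q_i|<|n|^d$. If no $x_i$ lies in the open
interval $(p-d,p)$, then $\sum_{x_i\ge p}q_in^{x_i}=0$.
\end{lemma}

\begin{proof}
In the equality $\sum_{x_i\ge p}q_in^{x_i-p}=-\sum_{x_i\le p-d}q_in^{x_i-p}$,
the left side is an integer and the right side has absolute value less than $1$.
\end{proof}

\subsection{The 3-partition problem}\label{se:3part}
An instance of $\TPART$ consists of positive integers $s_1,\dots,s_{3k},L$,
written in unary, with $\sum s_i=kL$ and $L/4<s_i<L/2$. It is \emph{positive} if
the $s_i$ can be divided into $k$ groups of sum $L$; such groups are necessarily
triples. This problem is $\NP$-complete \cite[Problem SP15]{GJ}.

Write $[s]=\{1,\dots,s\}$, and let
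$$T=\{\,p\in[k(L+1)]\ :\ L+1\text{ does not divide }p\,\}.$$
This set consists of $k$ separated runs of $L$ consecutive integers. The
instance is positive if and only if $T$ can be partitioned into intervals
$y_i+[s_i]$, $i=1,\dots,3k$, with $y_i\in\MZ$. Since $\sum s_i=|T|$, any such
intervals that \emph{cover} $T$ already partition it.

\section{A polynomial-time algorithm for $\DP(\BS(1,\pm1))$}\label{se:poly}

\begin{proposition}\label{pr:poly}
If $n=\pm1$, then $\DP(\BS(1,n))$ is decidable in polynomial time.
\end{proposition}

\begin{proof}
Every power of $n$ equals $1$ or $n$. So the left side of \eqref{eq:congruence}
takes exactly the values in $V_k$, where $V_0=\{0\}$ and
$V_j=V_{j-1}+\{q_j,nq_j\}$. By \eqref{eq:size}, each $V_j$ is a set of integers
in $[-|W|,|W|]$. Compute these sets in turn, and check whether $V_k$ contains a
multiple of $K$.
\end{proof}

\section{Complexity lower bound for $\DP(\BS(1,n))$}\label{se:lower}

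Let $|n|\ge2$. Given an instance of $\TPART$, let $d$ be the least integer with
$|n|^d>2kL$. For a finite set $I\subset\MZ$ define the word
$$w_I=\prod_{p\in I}t^{-dp}at^{dp},$$
with $p$ increasing from left to right. It represents
$\bigl(\sum_{p\in I}n^{dp},0\bigr)$. Consider the quadratic equation
\begin{equation}\label{eq:hard}
\prod_{i=1}^{3k}z_iw_{[s_i]}z_i^{-1}=w_T.
\end{equation}

\begin{proposition}\label{pr:hard}
Equation \eqref{eq:hard} is solvable in $\BS(1,n)$ if and only if the instance
is positive.
\end{proposition}

\begin{proof}
By the first formula of \eqref{eq:formulas}, the equation is solvable if and
only if
\begin{equation}\label{eq:powers}
\sum_{i=1}^{3k}\sum_{j=1}^{s_i}n^{x_i+dj}=\sum_{p\in T}n^{dp}
\end{equation}
for some integers $x_i$. If intervals $y_i+[s_i]$ partition $T$, then $x_i=dy_i$
is a solution.

Conversely, suppose that \eqref{eq:powers} holds, and put
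$y_i=\lceil x_i/d\rceil$. The exponent $x_i+dj$ lies in the window $(dp-d,dp]$
exactly when $p=y_i+j$. Suppose that some $p\in T$ belongs to none of the
intervals $y_i+[s_i]$. Move all $2kL$ terms of \eqref{eq:powers} to one side.
The only term with exponent in the window $(dp-d,dp]$ is then $n^{dp}$, from the
right side. By Lemma \ref{le:gap}, the terms with exponent at least $dp$ add up
to zero. This is impossible, since one of them is $\pm n^{dp}$ and all the others
are multiples of $n^{dp+1}$. Hence the intervals cover $T$, and the instance is
positive by Section \ref{se:3part}.
\end{proof}

Equation \eqref{eq:hard} can be written down in time polynomial in $kL$, which
gives the lower bound.

\begin{corollary}\label{co:hard}
If $|n|\ge2$, then $\DP(\BS(1,n))$ is $\NP$-hard.\qed
\end{corollary}

\section{Complexity upper bound for $\DP(\BS(1,n))$}\label{se:upper}

\begin{proposition}\label{pr:np}
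If $|n|\ge2$, then $\DP(\BS(1,n))$ belongs to $\NP$.
\end{proposition}

\begin{proof}
The certificate is a solution of \eqref{eq:congruence} for which
$x_1+\cdots+x_k$ is minimal.

Let $K>0$. Each term of the sequence $1,n,n^2,\dots$ modulo $K$ determines the
next, so the first $K$ terms include all its values. Thus every $x_j$ is less
than $K$ and has polynomially many binary digits. The congruence is checked by
repeated squaring modulo $K$.

Let $K=0$. By \eqref{eq:size} there is $d=O(|W|)$, $d\ge1$, with
$|n|^d>\sum|q_j|$. If $p=x_i$ is positive, then some $x_j$ lies in $(p-d,p)$.
Otherwise, by Lemma \ref{le:gap}, we could subtract $1$ from all exponents
$x_j\ge p$ and get a smaller solution. So from any exponent we can descend to
$0$ through exponents, in fewer than $k$ steps of size less than $d$. Thus every
$x_j$ is less than $kd$, and the sum can be evaluated directly.
\end{proof}

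This completes the proof of Theorem \ref{th:main}.

\section{Further consequences}\label{se:further}

The two hardness results below are also due to Mandel and Ushakov \cite{MU1}.
Each follows from a small change in Section \ref{se:lower}.

\subsection{The groups $\BS(m,n)$}

\begin{corollary}
If $|m|\ne|n|$, then $\DP(\BS(m,n))$ is $\NP$-hard.
\end{corollary}

\begin{proof}
Replacing $t$ by $t^{-1}$ if necessary, assume that $|n|>|m|$. Write
$\alpha=n/m=u/v$ in lowest terms, so that $|u|\ge2$. Form \eqref{eq:hard} with
the least $d$ such that $|\alpha|^d>2kL$.

If intervals $y_i+[s_i]$ partition $T$, then $w_T$ is the product, in some
order, of the conjugates $t^{-dy_i}w_{[s_i]}t^{dy_i}$. Conjugacy classes commute
as sets, so \eqref{eq:hard} is solvable.

Conversely, $a\mapsto(1,0)$, $t\mapsto(0,-1)$ defines a homomorphism to
$\MQ\rtimes\MZ$, with $1\in\MZ$ acting as multiplication by $\alpha$. So a
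solution gives \eqref{eq:powers} with $\alpha$ in place of $n$. Lemma
\ref{le:gap} holds for $\alpha$: the two sides of the equality in its proof lie
in $\MZ[\frac1v]$ and $\MZ[\frac1u]$, and these rings intersect in $\MZ$. The
final contradiction in Proposition \ref{pr:hard} also persists, because
$\alpha\MZ[\alpha]\subseteq u\MZ[\frac1v]$ does not contain $1$.
\end{proof}

\subsection{Equations of a given genus}
Let $|n|\ge2$. If $e\ge1$ or $g\ge2$, then $K$ divides $n-1$ or $2$. The
possible values of the partial sums in \eqref{eq:congruence} can then be listed
modulo $K$ in polynomial time, as in Section \ref{se:poly}. Two classes remain:
\emph{spherical} equations $(e=g=0)$, such as \eqref{eq:hard}, and
\emph{nonorientable} equations \emph{of genus one} $(e=0,\ g=1)$.

\begin{corollary}
For $|n|\ge2$, solvability in $\BS(1,n)$ is $\NP$-complete for each of these two
classes.
\end{corollary}

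\begin{proof}
Only hardness in genus one is left to prove. Take the least $d$ with
$|n|^d>10kL$, put $M=dk(L+1)$, and multiply the left side of \eqref{eq:hard} on
the left by $x^2yt^{2M}y^{-1}$, where $x,y$ are new variables. Now
$K=|n^M+1|$, and $n$ is invertible modulo $K$. By Proposition
\ref{pr:criterion}, the new equation is solvable if and only if
\eqref{eq:powers} is solvable modulo $K$. This is so for a positive instance.

Conversely, take a solution modulo $K$. Using $n^M\equiv-1$, replace each term
on the left of \eqref{eq:powers} by a term $\pm n^b$ with $0<b\le M$. The two
sides now differ by $Xn^M+X$, where $X$ is an integer and $|X|\le4kL$. This
gives a vanishing sum whose coefficients have absolute values adding up to at
most $10kL$. The two extra exponents $0$ and $M$ lie in no window $(dp-d,dp]$
with $p\in T$. Hence the argument of Proposition \ref{pr:hard} shows that the
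intervals $\lceil x_i/d\rceil+[s_i]$ cover $T$ modulo $k(L+1)$. By counting they
partition it. The runs of $T$ remain separated modulo $k(L+1)$, so the instance
is positive.
\end{proof}

\end{document}
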